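\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Neural networks with excitatory and inhibitory components: an exact and stable solution of the global inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dense networks of excitatory and inhibitory leaky integrate-and-fire neurons with short--term plasticity, and ask whether their structure can be recovered from the average synaptic field. Existing methods fit this field numerically within the Heterogeneous Mean-Field description, with no guarantee of uniqueness. We first show that uniqueness can fail: networks with different degree distributions and different fractions of inhibitory neurons can sustain the same periodic field. We then prove that two short records of the field, started from two suitable homogeneous states, determine the inhibitory fraction and both in--degree distributions through an explicit formula, provided the two populations are not of equal size. The distributions are arbitrary, and one such record does not suffice. The inversion is Lipschitz stable in the Wasserstein distance, and on a random network of $N$ neurons its error has the optimal order $N^{-1/2}$. When the input currents are disordered, the responses to uniform pulses determine the joint distribution of degree and current in each population.
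\end{abstract}

\maketitle

\section{Introduction}

The collective activity of cortical tissue depends on the proportion of excitatory and inhibitory cells and on the way each group is wired \cite{brunel,Boni}. These structural data are hard to measure, whereas signals averaged over many neurons are recorded routinely. It is therefore natural to ask how much of the structure is encoded in a global signal.

For leaky integrate-and-fire (LIF) neurons with short--term plasticity, Burioni {\it et al.} gave this question a precise form by means of a {\sl Heterogeneous Mean-Field} (HMF) description, in which neurons are grouped by in--degree \cite{BCDLV,lungo}. Di Volo {\it et al.} \cite{DBCLV} extended the resulting {\sl global inverse problem} to two populations. Its unknowns are the inhibitory fraction $f_I$ and the in--degree distributions $P_E$ and $P_I$, and its datum is one scalar field $Y(t)$. Their procedure assumes, on heuristic grounds, that the two populations receive proportional fields, and fits $Y(t)$ by Monte Carlo minimization. It performs well for Gaussian distributions, while for power laws $P_I$ is recovered only in part.

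Later work added disorder in the input currents, taken to be independent of the degrees \cite{Adam,Chicchi}; see \cite{review} for a recent review. The two--population scheme of Chicchi {\it et al.} \cite{Chicchi} obtains $P_I$ from fields that are resolved by population. When these are not available, $f_I$ is imposed and $P_I$ is not reconstructed. The evidence for all of these methods is numerical. To our knowledge it has not been established that the field determines the network, nor how errors in the data and finite--size fluctuations affect the answer.

In this paper we settle these points for records that start from a controlled state. The use of driven responses to reveal a network is well established for phase oscillators, both with observations of single units \cite{Timme} and with macroscopic observations under weak forcing \cite{YT,CY}. The new ingredient is the role of plasticity. The same train of spikes loads differently the synapses onto excitatory and onto inhibitory cells, so that a stimulus common to all neurons is enough to tell the two populations apart.

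The model is recalled in Sec.~\ref{model}. In Sec.~\ref{periodic} we construct different networks with the same periodic field, which shows that spontaneous activity cannot always be inverted.

In Sec.~\ref{response} we reduce the first volley of spikes that follows a homogeneous state to a fixed--point equation, with no approximation of the recurrent interaction. This leads, in Sec.~\ref{inverse}, to the main result: an exact formula for $f_I$, $P_E$ and $P_I$ in terms of two records of $Y(t)$.

In Sec.~\ref{stability} we prove that the inversion is stable and that it attains the best possible rate on finite networks. Section~\ref{currents} deals with currents that are arbitrarily correlated with the degrees, an extension suggested in \cite{Adam}. Limitations and open questions are collected in Sec.~\ref{conclusions}. All results are analytic.

\section{Two LIF populations with synaptic plasticity and their mean field}
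\label{model}

We use the model and the dimensionless units of \cite{DBCLV}. The symbols $*$ and $\dagger$ stand for a type, $E$ or $I$. The potential of a neuron $i$ of type $*$, with set of presynaptic neurons $\partial i$, obeys
\begin{equation}
\label{finite}
\dot v_i=a-v_i+\frac gN\sum_{j\in\partial i}\sigma_j\,y_j^{*},
\end{equation}
where $a>1$, $g>0$, and $\sigma_j=+1$ or $-1$ for excitatory or inhibitory $j$. At $v_i=1$ the neuron fires and is reset to $0$. The synapses from $j$ onto cells of type $\dagger$ have active, available and inactive resources $y,x,z$, which follow the Tsodyks--Uziel--Markram equations \cite{TUM}
\begin{equation}
\label{tum}
\dot y=-\frac y\tau+uxS_j,\qquad \dot x=\frac z{\tau_r^\dagger}-uxS_j,\qquad x+y+z=1 .
\end{equation}
Here $S_j$ is the spike train of $j$, a sum of delta functions. For $\dagger=E$ one has $u=U$, while for $\dagger=I$
\begin{equation}
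\label{fac}
\dot u=-\frac u{\tau_f}+U_f(1-u)S_j .
\end{equation}
Factors multiplying $S_j$ are evaluated just before the spike. The parameters are regarded as known, with $\tau<1$, $\tau<\tau_r^I<\tau_r^E$ and $U,U_f\in(0,1)$. The standard values are $a=1.3$, $g=30$, $\tau=0.2$, $\tau_r^I=3.4$, $\tau_r^E=26.6$, $\tau_f=33.25$, $U=0.5$ and $U_f=0.08$.

Let $k\in[0,1]$ be the in--degree divided by $N$. We allow $P_E$ and $P_I$ to be any probability measures on $[0,1]$, and we set
\begin{equation}
f_E=1-f_I,\qquad \mu_*=f_*P_*,\qquad m=f_E-f_I .
\end{equation}
At the mean--field level a {\sl network} is a pair $(\mu_E,\mu_I)$. The HMF equations for the class $(*,k)$ read
\begin{equation}
\label{hmf}
\dot v^*_k=a-v_k^*+gkY_*(t),\qquad
Y_\dagger=\int y_k^{\dagger E}\mu_E(dk)-\int y_k^{\dagger I}\mu_I(dk),
\end{equation}
where $y_k^{\dagger *}$ solves Eqs.~(\ref{tum}) and (\ref{fac}) with the spike train of that class. In particular $|Y_\dagger|\le1$. As in \cite{DBCLV}, the only observed quantity is
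\begin{equation}
\label{obs}
Y(t)=f_EY_E(t)+f_IY_I(t).
\end{equation}
We write $\phi_\#\mu$ for the image of a signed measure $\mu$ under a map $\phi$, so that $\int h\,d(\phi_\#\mu)=\int h\circ\phi\,d\mu$.

\section{Different networks with the same periodic field}
\label{periodic}

It was noticed in \cite{DBCLV} that, if the two kinds of synapses were identical, only $\mu_E-\mu_I$ would matter. A degeneracy of this kind survives with the actual synapses: {\sl for all $a>1$, $g>0$ and $0<f_I<1/2$, there is a nonconstant periodic field $Y(t)$ that is generated exactly by an infinite--dimensional family of networks.}

Consider a neuron that fires with period $T$ and releases an amount $\hat A_\dagger$ of resources at each spike. Put $n(\theta)=1/(e^{T/\theta}-1)$. Summing over past spikes, the values just before a spike are $y=\hat A_\dagger n(\tau)$ and $z=\hat A_\dagger\tau_r^\dagger[n(\tau_r^\dagger)-n(\tau)]/(\tau_r^\dagger-\tau)$. The condition $\hat A_\dagger=\hat u_\dagger(1-y-z)$ then gives
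\begin{equation}
\label{amp}
\frac1{\hat A_\dagger}=\frac1{\hat u_\dagger}+\frac{\tau_r^\dagger n(\tau_r^\dagger)-\tau n(\tau)}{\tau_r^\dagger-\tau},\qquad
\hat u_E=U,\qquad \frac1{\hat u_I}=1+\frac{e^{T/\tau_f}-1}{U_f}.
\end{equation}
An excitatory group of mass $m$ that fires at the multiples of $T$ produces the periodic fields
\begin{equation}
\label{perfield}
Y_\dagger(t)=\frac{m\hat A_\dagger\,e^{-t/\tau}}{1-e^{-T/\tau}},\qquad 0\le t<T .
\end{equation}
Let $W_*>0$ be the periodic solution of $\dot W_*=-W_*+Y_*$. In these fields, a neuron reset at time $s$ has $v(s+T)=(1-e^{-T})[a+gkW_*(s)]$. This equals $1$ for
\begin{equation}
k=k_*(s)\equiv\frac{(1-e^{-T})^{-1}-a}{gW_*(s)} .
\end{equation}
There is no earlier crossing, because $\dot v>0$ whenever $v=1$. If $T$ is slightly below the free period $T_0=\ln[a/(a-1)]$, then $k_*(s)\in(0,1]$ for all $s$. Now take any probability measure $\pi$ on the phases $s\in[0,T)$ and define
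\begin{equation}
\label{pairs}
\mu_E=m\,\delta_{k_E(0)}+f_I\,k_{E\#}\pi,\qquad \mu_I=f_I\,k_{I\#}\pi .
\end{equation}
The classes $(E,k_E(s))$ and $(I,k_I(s))$ emit the same spike train, so they cancel in both fields of Eq.~(\ref{hmf}). What remains is Eq.~(\ref{perfield}), and the solution is self--consistent. Since $Y_*(0)>W_*(0)$, the function $k_*(s)$ is strictly monotone for small $s\geq0$. Restricting $\pi$ to these phases, each class has a single phase, and distinct $\pi$ give distinct networks. This proves the claim.

The inhibitory fraction can be ambiguous too. With $\gamma=\hat A_I/\hat A_E$, the observed field depends on $f_I$ only through the factor $(1-2f_I)[1+(\gamma-1)f_I]$, which takes the same value at $f_I=0$ and at $f_I=(\gamma-3)/(2\gamma-2)$. For the standard parameters and $T\to T_0$, Eq.~(\ref{amp}) gives $\gamma\approx5.6$. A purely excitatory network and one with about $28\%$ of inhibitory neurons can thus produce the same $Y(t)$.

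We make no claim on the stability of these solutions. They show that no algorithm can invert every exact HMF signal, and they identify the obstacle: excitatory and inhibitory neurons that fire together are invisible. We shall remove it by changing which neurons fire together.

\section{Response of the network to a homogeneous preparation}
\label{response}

We call a state {\sl homogeneous} if all potentials have the same value $v_0\in[0,1)$ and the synaptic variables depend only on the type of the target cell. We denote them by $x_\dagger>0$, $y_\dagger\ge0$ and, for $\dagger=I$, $u_0>0$, and we put $\bar y=\max(y_E,y_I)$. Let $A_\dagger(t)>0$ be the product $u(t)x(t)$ along the spike--free solution of Eqs.~(\ref{tum}) and (\ref{fac}). This known smooth function is the amount released by a first spike at time $t$.

A {\sl record} is the field $Y(t)$ produced by the unforced dynamics (\ref{hmf}), starting from such a state, on the window
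\begin{equation}
0\le t\le t_1\equiv\ln\Big[1+\frac{2(1-v_0)}{a-1}\Big].
\end{equation}
The strength of the recurrent interaction in the window is measured by any number $\varepsilon$ such that
\begin{equation}
\label{eps}
\frac{2g}{a-1}\big(A_\dagger+t_1|\dot A_\dagger|\big)\le\varepsilon\quad\mbox{on }[0,t_1],\qquad \dagger=E,I .
\end{equation}
With $\eta=\varepsilon/(1-\varepsilon)$ and $m^\pm=\max(\pm m,0)$, we require
\begin{equation}
\label{cond}
(a+g)t_1<1,\qquad \varepsilon<\tfrac12,\qquad 2g\bar y\,(m^-+\eta)<a-1 .
\end{equation}
We show in Sec.~\ref{inverse} that these conditions can be met for every $a$ and $g$. The first one excludes a second spike in the window, because $\dot v\le a+g$ between reset and threshold.

It is convenient to replace time by a new variable. Let $L(t)=\int_0^te^{-(1/\tau-1)s}ds$ and
\begin{equation}
\label{clock}
Q(t)=\frac{1-v_0-(a-1)(e^t-1)}{gL(t)} .
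\end{equation}
The function $L$ is increasing and concave, with $0<\dot L\le L/t\le1$. In the window, the numerator of $Q$ is at least $-(a-1)(e^t-1)/2\ge-(a-1)te^t/2$, and the first bound is attained at $t_1$. Therefore
\begin{equation}
\label{speed}
-\dot Q(t)\ge\frac{(a-1)e^t}{2gL(t)},\qquad q_-\equiv Q(t_1)\le-\frac{a-1}{2g}.
\end{equation}
So $Q$ maps $(0,t_1]$ decreasingly onto $[q_-,\infty)$, with a Lipschitz inverse.

Let $q_*(k)$ be the value of $Q$ at the spike of the class $(*,k)$, with $q_*(k)=q_-$ if the class does not fire. The signed distribution of the spikes is
\begin{equation}
\label{nu}
\nu=q_{E\#}\mu_E-q_{I\#}\mu_I .
\end{equation}
It has total mass $m$ and total variation at most $1$. For $t<t_1$, Eq.~(\ref{tum}) gives
\begin{equation}
\label{F}
Y_\dagger(t)=\int F_\dagger(t,p)\,\nu(dp),\qquad
F_\dagger(t,Q(s))=y_\dagger e^{-t/\tau}+A_\dagger(s)e^{-(t-s)/\tau}\mathbf 1_{s\le t}.
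\end{equation}
Inserting this in Eq.~(\ref{hmf}) and integrating, we find that, up to its spike, a class satisfies
\begin{equation}
\label{pot}
1-v_k^*(t)=ge^{-t}L(t)\,\big[Q(t)-k\,\omega_*(Q(t))\big],
\end{equation}
where
\begin{equation}
\label{omega}
\omega_*(q)=my_*+\int\Gamma_*(q,p)\,\nu(dp),\qquad
\Gamma_*(Q(t),Q(s))=A_*(s)\,e^s\,\frac{L(t-s)}{L(t)}\,\mathbf 1_{s\le t}.
\end{equation}

The kernel $\Gamma_*$ is continuous, vanishes for $p\le q$, and obeys $0\le y_*+\Gamma_*\le4$, since $t_1<1$. For $s<t$ the properties of $L$ give
\begin{align}
|\partial_t\Gamma_*|&=A_*(s)e^s\,\frac{|\dot L(t-s)L(t)-L(t-s)\dot L(t)|}{L(t)^2}\le\frac{A_*(s)\,e^t}{L(t)},\\
|\partial_s\Gamma_*|&=e^s\,\frac{\big|\dot A_*(s)L(t-s)+A_*(s)[L(t-s)-\dot L(t-s)]\big|}{L(t)}\le\frac{\big[A_*(s)+t_1|\dot A_*(s)|\big]e^s}{L(s)} .
\end{align}
Dividing by $|\dot Q(t)|$ and $|\dot Q(s)|$, respectively, and using Eqs.~(\ref{eps}) and (\ref{speed}), we obtain the basic estimate
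\begin{equation}
\label{lip}
|\Gamma_*(q,p)-\Gamma_*(q',p')|\le\varepsilon\big(|q-q'|+|p-p'|\big).
\end{equation}
Hence $\omega_*$ has Lipschitz constant at most $\varepsilon$, the function $q-k\omega_*(q)$ is strictly increasing, and the bracket in Eq.~(\ref{pot}) changes sign at most once. The HMF dynamics in the window is thus equivalent to
\begin{equation}
\label{fix}
q_*(k)=\max\{q_-,\;k\,\omega_*(q_*(k))\},
\end{equation}
together with Eqs.~(\ref{nu}) and (\ref{omega}). By Eq.~(\ref{lip}), the right--hand side is a contraction of the pair $(q_E,q_I)$ in the supremum norm, with constant $2\varepsilon$. The solution exists and is unique for every network.

We finally locate the spikes. If $p_+$ is the supremum of $q_E$ and $q_I$, Eq.~(\ref{lip}) implies $|\omega_*(q)-my_*|\le\varepsilon(p_+-q)$ for $q\le p_+$. Every value $q=q_*(k)$ then satisfies $q\le m^+\bar y+\varepsilon(p_+-q)$, and letting $q\to p_+$ gives $p_+\le q_+\equiv m^+\bar y$. Likewise $q\ge-m^-\bar y-\varepsilon(q_+-q)$, that is, $q_+-q\le(1+\eta)|m|\bar y$. All values of $q_*$ therefore lie in an interval $J\ni0$ on which $\omega_*$ is controlled:
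\begin{equation}
\label{J}
J=\big[-(m^-+\eta|m|)\bar y,\;m^+\bar y\big],\qquad |\omega_*(q)-my_*|\le\eta|m|\bar y\quad\mbox{for }q\in J .
\end{equation}
By Eqs.~(\ref{cond}) and (\ref{speed}), $J$ lies strictly above $q_-$. So every class fires exactly once, $q_*(k)$ is the unique root of $q=k\omega_*(q)$, and $q_*(0)=0$. Subtracting this equation for two degrees gives
\begin{equation}
\label{lipq}
|q_*(k)-q_*(k')|\le\frac{|m|\,(y_*+\eta\bar y)}{1-\varepsilon}\,|k-k'| .
\end{equation}

\section{The inverse problem with two records}
\label{inverse}

Take two homogeneous states, labeled $(1)$ and $(2)$, each with its own window, and a common $\varepsilon$. They must differ enough in the ratio $y_I/y_E$. Precisely, we define
\begin{equation}
\label{lambda}
\lambda_1=\frac{1+\varepsilon}{1-\varepsilon}\;\frac{y_I^{(1)}+\eta\bar y^{(1)}}{y_E^{(1)}-\eta\bar y^{(1)}},\qquad
\lambda_2=\frac{1+\varepsilon}{1-\varepsilon}\;\frac{y_E^{(2)}+\eta\bar y^{(2)}}{y_I^{(2)}-\eta\bar y^{(2)}},
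\end{equation}
and we require positive denominators and $\lambda\equiv\lambda_1\lambda_2<1$. This implies
\begin{equation}
\label{det}
R\equiv y_E^{(1)}y_I^{(2)}-y_I^{(1)}y_E^{(2)}>0,
\end{equation}
and conversely it follows from $R>0$ when $\varepsilon$ is small. A network is {\sl admissible} if Eq.~(\ref{cond}) holds for both states. This places no restriction on $P_E$ and $P_I$, and at most an upper bound on $f_I$.

Our main result is the following. {\sl The two records determine $f_I$ among all admissible networks. If $f_I\ne1/2$ they also determine $\mu_E$ and $\mu_I$, which are given by Eq.~(\ref{series}) below.} The reconstruction, which is also the proof, consists of four steps.

\vskip .1cm
{\bf (i)} At $t=0$ one has $Y^{(j)}(0)=mf_Ey_E^{(j)}+mf_Iy_I^{(j)}$ for $j=1,2$. Solving for $mf_E$ and $mf_I$ and adding, we get
\begin{equation}
\label{m}
1-2f_I=m=\frac{\big(y_I^{(2)}-y_E^{(2)}\big)Y^{(1)}(0)+\big(y_E^{(1)}-y_I^{(1)}\big)Y^{(2)}(0)}{R}.
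\end{equation}

\vskip .1cm
{\bf (ii)} For each record, the positive function $B=f_EA_E+f_IA_I$ is now known. Equations (\ref{obs}) and (\ref{F}) give the signed distribution $G$ of the spike times, and hence $\nu$:
\begin{equation}
\label{G}
G(dt)=\frac{dY+\tau^{-1}Y\,dt}{B(t)},\qquad \nu=Q_\#G .
\end{equation}
Equation (\ref{F}) then returns $Y_E$ and $Y_I$ separately, so no proportionality between them has to be assumed. Equation (\ref{omega}) returns $\omega_E$ and $\omega_I$, and the roots of $q=k\omega_*(q)$ give the functions $q_E$ and $q_I$.

\vskip .1cm
{\bf (iii)} We use the first record to convert spike times into excitatory degrees, and the second to convert them into inhibitory degrees. With $\Pi(r)=\min\{1,\max(r,0)\}$, define
\begin{equation}
\kappa_1(q)=\Pi\Big(\frac q{\omega_E^{(1)}(q)}\Big)\ \mbox{ on }J^{(1)},\qquad
\kappa_2(q)=\Pi\Big(\frac q{\omega_I^{(2)}(q)}\Big)\ \mbox{ on }J^{(2)} .
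\end{equation}
For $m\neq0$ the denominators do not vanish, by Eq.~(\ref{J}). Both $\kappa_1\circ q_E^{(1)}$ and $\kappa_2\circ q_I^{(2)}$ are the identity of $[0,1]$. Where $0\le q/\omega\le1$, the derivative of $q/\omega$ is bounded almost everywhere by $(1+\varepsilon)/|\omega|$, and elsewhere $\kappa_j$ is locally constant. Thus
\begin{equation}
\label{lipk}
\mathrm{Lip}\,\kappa_1\le\frac{1+\varepsilon}{|m|\big(y_E^{(1)}-\eta\bar y^{(1)}\big)},\qquad
\mathrm{Lip}\,\kappa_2\le\frac{1+\varepsilon}{|m|\big(y_I^{(2)}-\eta\bar y^{(2)}\big)} .
\end{equation}
The known maps $\phi=\kappa_1\circ q_I^{(1)}$ and $\psi=\kappa_2\circ q_E^{(2)}$ send $[0,1]$ into itself and fix $0$. They describe which classes fire together in each record. By Eqs.~(\ref{lipq}) and (\ref{lipk}), $\mathrm{Lip}\,\phi\le\lambda_1$ and $\mathrm{Lip}\,\psi\le\lambda_2$, whatever the value of $m$.

\vskip .1cm
{\bf (iv)} The measures $\rho_1=\kappa_{1\#}\nu^{(1)}$ and $\rho_2=-\kappa_{2\#}\nu^{(2)}$ are known, and Eq.~(\ref{nu}) becomes the linear system
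\begin{equation}
\label{system}
\mu_E-\phi_\#\mu_I=\rho_1,\qquad \mu_I-\psi_\#\mu_E=\rho_2 .
\end{equation}
With $\chi=\phi\circ\psi$, it gives $\mu_E=\rho_1+\phi_\#\rho_2+\chi_\#\mu_E$. After $n$ iterations of this identity the remainder is $(\chi^n)_\#\mu_E$, which is supported in $[0,\lambda^n]$. Therefore, on $(0,1]$,
\begin{equation}
\label{series}
\mu_E=\sum_{l=0}^\infty(\chi^l)_\#\big(\rho_1+\phi_\#\rho_2\big),\qquad \mu_I=\rho_2+\psi_\#\mu_E .
\end{equation}
The first $n$ terms already give $\mu_E$ exactly on $k>\lambda^n$. Any mass at $k=0$ is fixed by the totals $f_E$ and $f_I$. This completes the proof. No smoothness has been used, so atoms and sharp cutoffs are recovered as well.

\vskip .1cm
It remains to exhibit suitable states. One has $A_\dagger\le x_\dagger+t/\tau_r^\dagger$ and $|\dot A_\dagger|\le1/\tau_r^\dagger+1/\tau_f$. So $t_1$ and $\varepsilon$ can be made arbitrarily small by taking $x_\dagger$ small and $v_0$ close to $1$. If we first fix values $y_\dagger^{(j)}<\min\{1,(a-1)/(4g)\}$ with $R>0$, all the requirements are met. Hence {\sl for every $a>1$ and $g>0$ there is one pair of states for which all networks are admissible.}

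Suitable states can also be reached from rest ($x=1$, $y=z=0$, and $u=0$ for $\dagger=I$) by stimuli that are the same for all neurons. A common holding current $-(a+g)$ prevents spontaneous spikes. A large instantaneous pulse forces all neurons to fire together, and a weaker pulse, given just after the last forced spike, sets $v_0$. The state produced is homogeneous and independent of the network. There are two simple protocols.

The first leaves $a$ and $g$ unchanged and covers all $f_I<1/2$. Each forced spike multiplies $x$ by $1-u$, so a burst of many spikes, of vanishing total duration, moves almost all available resources into the active state. One burst gives, in this limit, $x_\dagger=0$ and $y_\dagger^{(1)}=1$. Two bursts separated by a silent pause $D$ give $x_\dagger=0$ and
\begin{equation}
y_\dagger^{(2)}=1-\frac1\tau\int_0^De^{-(D-s)/\tau_r^\dagger}e^{-s/\tau}ds .
\end{equation}
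Since $\tau_r^I<\tau_r^E$, we have $R>0$. All the inequalities are strict, so they hold for finite bursts close enough to the limit, with $v_0$ near $1$, whenever $m^-=0$. For the standard parameters and $D=3.4$, the limiting values are $y_E^{(2)}\approx0.11$, $y_I^{(2)}\approx0.61$ and $\lambda\approx0.19$.

The second protocol covers all $f_I\neq1/2$. It uses one forced spike for the first state and two for the second, so that $y_I^{(1)}=0<y_I^{(2)}$ and $R>0$. We take $v_0=3/4$ and raise $a$ by a common current during the records. As $a$ grows, $(a+g)t_1\to1/2$ and $\varepsilon$ can be taken to tend to $0$, so all the requirements hold above a finite value of $a$.

The exception $f_I=1/2$ cannot be removed: in that case $J=\{0\}$, $\nu=0$ and $Y\equiv0$ for all distributions. Nor can one record replace two. If $y_E=0$, every purely excitatory network has $q_E\equiv0$ and gives the same field. If $y_E>0$, take an excitatory group of mass $m\in(0,1)$ and degree $1$. It fires at $q=my_E$ and makes both $\omega_*$ positive near $q=0$. The classes $(E,q/\omega_E(q))$ and $(I,q/\omega_I(q))$ then fire together for each small $q>0$. As in Eq.~(\ref{pairs}), the remaining mass can be spread over such pairs at will without changing $Y$.

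\section{Effects of noise and of finite size}
\label{stability}

We fix the parameters and the two states, and denote by $C$ constants that depend on nothing else. For a signed measure on $[0,1]$, let $\|\rho\|$ be the supremum of $\int h\,d\rho$ over functions with $h(0)=0$ and $\mathrm{Lip}\,h\le1$. On differences of probability measures this is the Wasserstein distance $W_1$. We compare two networks, and their records, through
\begin{equation}
d=|f_I-f_I'|+\|\mu_E-\mu_E'\|+\|\mu_I-\mu_I'\|,\qquad
\Delta=\sum_{j=1,2}\int_0^{t_1^{(j)}}\big|Y^{(j)}-Y'^{(j)}\big|\,dt .
\end{equation}
Note that $f_*W_1(P_*,P_*')\le d\le3$. {\sl Any two admissible networks satisfy}
\begin{equation}
\label{stab}
d\le\frac{C\,\Delta}{|1-2f_I|}.
\end{equation}

To see this, observe that $J\subset[q_-,1]$, so $Y(t)=Y(0)e^{-t/\tau}$ until the fixed time $Q^{-1}(1)>0$. Thus $|Y(0)-Y'(0)|\le C\Delta$ in each record, and $|m-m'|\le C\Delta$ by Eq.~(\ref{m}). Next, let $h$ be a function on $[q_-,\infty)$ with $|h|_L\equiv\sup|h|+\mathrm{Lip}\,h<\infty$. For integration against $\nu$ we may take it constant on $q\ge1$. Integrating Eq.~(\ref{G}) by parts,
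\begin{equation}
\int h\,d\nu=m\,h(q_-)-\int_0^{t_1}\dot H(t)\,\big[e^{t/\tau}Y(t)-Y(0)\big]dt,\qquad
H=\frac{h(Q(t))-h(q_-)}{e^{t/\tau}B(t)} .
\end{equation}
The function $B$ is smooth, bounded below and affine in $m$. Hence $|\dot H|\le C|h|_L$, and $\dot H$ changes by at most $C|h|_L|m-m'|$ from one network to the other. It follows that
\begin{equation}
\label{weak}
\Big|\int h\,d(\nu-\nu')\Big|\le C|h|_L\Delta .
\end{equation}
The choice $h=\Gamma_*(q,\cdot)$ gives $\sup|\omega_*-\omega_*'|\le C\Delta$, and then Eq.~(\ref{fix}) gives $\sup|q_*-q_*'|\le C\Delta$. We may therefore replace $q_*'$ by $q_*$ in the definition of $\nu'$, and Eq.~(\ref{weak}) becomes
\begin{equation}
\Big|\int h\circ q_E\,d(\mu_E-\mu_E')-\int h\circ q_I\,d(\mu_I-\mu_I')\Big|\le C|h|_L\Delta .
\end{equation}
In record $j$ choose $h=h_0\circ\kappa_j$, extended by constants outside $J^{(j)}$, where $h_0(0)=0$ and $\mathrm{Lip}\,h_0\le1$. By Eq.~(\ref{lipk}), $|h|_L\le C/|m|$. Taking the supremum over $h_0$,
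\begin{equation}
\|\mu_E-\mu_E'\|\le\lambda_1\|\mu_I-\mu_I'\|+\frac{C\Delta}{|m|},\qquad
\|\mu_I-\mu_I'\|\le\lambda_2\|\mu_E-\mu_E'\|+\frac{C\Delta}{|m|}.
\end{equation}
Since $\lambda_1\lambda_2<1$, Eq.~(\ref{stab}) follows.

The divergence at $f_I=1/2$ has the correct order. Indeed, Eqs.~(\ref{speed}) and (\ref{F}) imply
\begin{equation}
\label{Flip}
\int_0^{t_1}|F_\dagger(t,p)-F_\dagger(t,p')|\,dt\le C|p-p'| ,
\end{equation}
and $J$ has length at most $2|m|$. Two networks with the same $f_I$ thus have $\Delta\le C|m|$, although $d=1$ for $P_*=\delta_0$ and $P_*'=\delta_1$.

We now pass to data produced by the finite network (\ref{finite}). The labels $(*_i,k_i)$ of the neurons are drawn independently from an admissible pair $(\mu_E,\mu_I)$. Each set $\partial i$ is then chosen uniformly among the sets of $\lfloor(N-1)k_i\rfloor$ other neurons. The field is $Y^N=\sum_\dagger f_\dagger^N N^{-1}\sum_j\sigma_jy_j^\dagger$, where $f^N_\dagger$ are the actual fractions. We allow two imperfections of size $\delta$. Each initial variable may differ by up to $\delta$ from its homogeneous value, within its physical range. The measured field may also contain an arbitrary error of $L^1$ norm up to $\delta$.

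As an estimate, take any admissible network whose HMF records minimize the distance $\Delta$ from the measured ones, to within $N^{-1/2}$. {\sl Its distance from the true network satisfies}
\begin{equation}
\label{rate}
\mathbb E\,d\le\frac{C\,(N^{-1/2}+\delta)}{|1-2f_I|},
\end{equation}
{\sl uniformly in $P_E$ and $P_I$.}

The proof couples each neuron to its mean--field copy, in the manner of \cite{Sznitman}. We may assume $\delta\le(1-v_0)/2$, since $d\le3$. No neuron then fires before the time $(1-v_0)/[2(a+g)]$, and none fires twice. Let $q_i$ be the value of $Q$ at the spike of neuron $i$, or $q_-$ if there is none. The integration that led to Eq.~(\ref{pot}) now gives
\begin{equation}
\label{fixN}
q_i=\max\Big\{q_-,\;\frac1N\sum_{j\in\partial i}\sigma_j\big[y_{*_i}+\Gamma_{*_i}(q_i,q_j)\big]+e_i\Big\},\qquad |e_i|\le C\delta .
\end{equation}
The bound on $e_i$ holds because, for given spike times, the initial errors change the potential by at most $C\delta$, while $L(t)$ is bounded below at all possible spike times.

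Put $\bar q_i=q_{*_i}(k_i)$ and
\begin{equation}
\xi_i=\Big|\frac1N\sum_{j\in\partial i}\sigma_j\big[y_{*_i}+\Gamma_{*_i}(\bar q_i,\bar q_j)\big]-k_i\,\omega_{*_i}(\bar q_i)\Big| .
\end{equation}
Given $\partial i$ and the label of $i$, the terms of the sum are independent, are bounded by $4$, and have mean $\omega_{*_i}(\bar q_i)$. Their number differs from $Nk_i$ by at most $2$. Hence $\mathbb E\,\xi_i\le4N^{-1/2}+8N^{-1}$. Subtracting Eq.~(\ref{fix}) from Eq.~(\ref{fixN}) and using Eq.~(\ref{lip}),
\begin{equation}
|q_i-\bar q_i|\le\xi_i+|e_i|+\varepsilon|q_i-\bar q_i|+\frac\varepsilon N\sum_j|q_j-\bar q_j| .
\end{equation}
Averaging over $i$, we obtain
\begin{equation}
\mathbb E\,\frac1N\sum_i|q_i-\bar q_i|\le\frac{12N^{-1/2}+C\delta}{1-2\varepsilon}.
\end{equation}
Now $y_j^\dagger(t)$ differs from $F_\dagger(t,q_j)$ by at most $C\delta$. By Eq.~(\ref{Flip}), replacing each $q_j$ by $\bar q_j$ changes $Y^N$ by at most $C(N^{-1/2}+\delta)$ in mean $L^1$ norm. The resulting sums $N^{-1}\sum_j\sigma_jF_\dagger(t,\bar q_j)$, and the fractions $f_\dagger^N$, are averages of bounded independent variables with means $Y_\dagger(t)$ and $f_\dagger$. So the measured records are within $C(N^{-1/2}+\delta)$, on average, of the true HMF records. By the triangle inequality the same holds for the records of the estimate, and Eq.~(\ref{stab}) yields Eq.~(\ref{rate}).

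No method has a better worst--case order in $N$, even with access to the whole graph and to every spike. Take two networks with the same $P_E$ and $P_I$, and with $f_I=1/4$ and $f_I=1/4+N^{-1/2}$, for $N$ large. The laws of their $N$ labels have relative entropy at most a constant $\alpha$, and all data are generated from the labels by the same rule. By the two--point bound (\cite{Tsybakov}, Theorem 2.2), any test between two laws with relative entropy at most $\alpha$ errs under one of them with probability at least $e^{-\alpha}/4$. Every estimate therefore has $\mathbb E\,d\ge e^{-\alpha}N^{-1/2}/8$ for one of the two networks.

\section{The inverse problem with disordered currents}
\label{currents}

Let each neuron now have its own current $a$ in a known bounded interval $[a_-,a_+]$, which may include values below threshold. In the HMF equations, $\mu_E$ and $\mu_I$ become measures on the pairs $(a,k)\in[a_-,a_+]\times(0,1]$. We assume no factorization, and the currents may be distributed differently in the two populations.

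Forced spikes do not depend on $a$, so they still produce homogeneous states, with $v_0=0$. Take any two such states with $R\ne0$; the conditions (\ref{cond}) are not needed here. After each preparation, keep the network silent for a time $D$ with the common current $-b$, where $b=a_++g$. Then apply a pulse that raises all potentials by $w>0$, and measure the jump of $Y$. {\sl If $f_I\ne1/2$, the initial values of $Y$ and these jumps, for all $w>0$ and all $D$ in any open interval, determine both joint distributions $\mu_E$ and $\mu_I$.}

The argument is tomographic, in the spirit of the Cram\'er--Wold theorem \cite{CW} and of its use for ensembles of linear systems \cite{Zeng}. Equation (\ref{m}) gives $m$, and hence $B$. Just before the pulse,
\begin{equation}
v=(1-e^{-D})\big(a-b+r\,y_*k\big),\qquad r=\frac{gm\,L(D)}{e^D-1}.
\end{equation}
Since $L(D)/D$ and $D/(e^D-1)$ are strictly decreasing, $r$ sweeps an interval as $D$ varies. The pulse makes the neurons with $v+w\ge1$ fire, so the jump of $Y$, divided by $B(D)$, equals
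\begin{equation}
\mu_E\{a+ry_Ek\ge c\}-\mu_I\{a+ry_Ik\ge c\},\qquad c=b+\frac{1-w}{1-e^{-D}} .
\end{equation}
This is known for every real $c$, because both sets are empty for the values that would correspond to $w\le0$. All its moments are then known. The $n$--th moment in preparation $j$ is
\begin{equation}
\sum_{l=0}^n\binom nl r^l\Big[\big(y_E^{(j)}\big)^l\int a^{n-l}k^l\,d\mu_E-\big(y_I^{(j)}\big)^l\int a^{n-l}k^l\,d\mu_I\Big].
\end{equation}
A polynomial in $r$ that is known on an interval has known coefficients. For each $l\ge1$, the two preparations thus give two linear equations for the two integrals. Their determinant is, up to a sign, $(y_E^{(1)}y_I^{(2)})^l-(y_I^{(1)}y_E^{(2)})^l\ne0$. We obtain all the moments of the compactly supported measures $k\mu_E$ and $k\mu_I$, which determine them by the Weierstrass approximation theorem. Division by $k>0$ concludes the proof.

\section{Conclusions and perspectives}
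\label{conclusions}

We have given an exact solution of the global inverse problem for excitatory and inhibitory LIF neurons, with the equations, the observable and the unknowns of \cite{DBCLV}. Two records of the average field, each containing one spike per neuron, determine the inhibitory fraction and both degree distributions. The number of records, the exception at $f_I=1/2$, the order of the loss of stability near that value and the rate $N^{-1/2}$ are all sharp. With a family of test pulses one also determines the correlations between degrees and currents, which the schemes of \cite{Adam,Chicchi} exclude by assumption.

These guarantees require control of the initial state, which the earlier methods do not. Section~\ref{periodic} shows that some additional information or hypothesis is unavoidable. It remains open whether particular spontaneous regimes, such as the partially locked one fitted in \cite{DBCLV}, determine the network on their own.

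On the practical side, the pulses have been idealized as instantaneous and the constants have not been optimized. At $a=1.3$ and $g=30$, the first protocol needs a short window and strongly depleted synapses, so the informative part of the signal is weak and $C$ is large. The second protocol avoids depletion at the price of a strong drive. For disordered currents we have proved uniqueness, but no error bound. Quantitative estimates in that case, and an extension to graphs with degree correlations, are the natural next steps.

\end{document}
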